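\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,geometry,booktabs}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\title[Odd covering systems and second moments]{On the least common multiple of an odd covering system: a second-moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 2026, Dai, Li, Li, and Yi proved that $45$ divides the least common multiple of the moduli of every odd distinct covering system. Their proof uses a convex comparison theorem and a computer calculation over the primes up to $10^7$. We give a proof that uses only second moments and can be checked with a pocket calculator. The main ingredient is a change of weights in the distortion method, controlled by a sum-of-squares identity. It reduces the theorem to an estimate on seven residue classes modulo $15$ and a recursion for two numbers over the primes up to $283$.
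\end{abstract}
\maketitle

\section{Introduction and main result}\label{sec:intro}

Finitely many residue classes with moduli greater than $1$ form a \emph{covering system} if every integer lies in at least one of them. The system is \emph{distinct} if no modulus is repeated, and \emph{odd} if no modulus is even. Throughout, $Q$ is the least common multiple of the moduli.

Covering systems go back to a 1950 paper of Erd\H{o}s~\cite{Erdos}. The Erd\H{o}s--Selfridge problem asks whether an odd distinct covering system exists. In 2019, Hough and Nielsen~\cite{HN} showed that such a system would have $3\mid Q$. Balister, Bollob\'as, Morris, Sahasrabudhe, and Tiba showed that it would have $9\mid Q$ or $15\mid Q$~\cite[Theorem~1.4]{BBMST22}, and that $Q$ could not be squarefree~\cite[Theorem~1.1]{BBMST21}. All three results are contained in the following recent theorem of Dai, Li, Li, and Yi~\cite[Theorem~1.1]{DLLY}.

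\begin{theorem}\label{thm:main}
Every odd distinct covering system satisfies $45\mid Q$.
\end{theorem}

The proof in~\cite{DLLY} compares sums of indicators of residue classes, in the increasing convex order, with the number of divisors of a random integer. To obtain $9\mid Q$, it follows the distribution of that number on $[1,36000]$ through all primes up to $10^5$, using a table of fifty parameter values. It then follows a third moment through the primes up to $10^7$, of which there are $664579$. A second computation gives $5\mid Q$.

The purpose of this paper is to give a simpler proof. It needs no convex comparison theorem, no table of distortion parameters, and no computer. Some arithmetic remains, and the final margin is narrow. However, a single recursion over $58$ primes serves for both halves of the theorem, and it is printed in full. We do not reprove the bounds for the minimum modulus that are also obtained in~\cite{DLLY}.

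The only result that we quote is an explicit form of Mertens's theorem, due to Rosser and Schoenfeld~\cite[Theorem~8, (3.29)]{RS}. With $\gamma$ denoting Euler's constant,
\begin{equation}\label{eq:mertens}
\prod_{p\le x}\frac p{p-1}<e^\gamma\Bigl(\log x+\frac1{2\log x}\Bigr)\qquad(x\ge286).
\end{equation}

\medskip
\noindent\textbf{Notation.}
The letters $p$ and $q$ stand for primes, and $v_p$ is the $p$-adic valuation. Measures are nonnegative but need not be probability measures. The total mass of $\mu$ is $|\mu|$.

\medskip
\noindent\textbf{Proof strategy.}
As in the work of Hough~\cite{Hough} and the distortion method of Balister et al.~\cite{BBMST22}, we expose the primes one at a time and reweight the part of each fibre that is still uncovered. Suppose that a proportion $\alpha$ of a fibre is covered at the prime $p$. The usual method caps the weight at $1/(1-\delta)$ and loses mass at most $\alpha^2/(4\delta(1-\delta))$. To lose only $\alpha^2$ one takes $\delta=1/2$, and the bound for later second moments then grows by a factor of about $1+6/p$.

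We instead give the uncovered points the weight $1+\alpha$. The loss is exactly $\alpha^2$. The weight can still be close to $2$, but only on fibres that lose most of their mass, and Lemma~\ref{lem:quadratic} sets one effect against the other. As a result, the second moments grow by only $1+3/p+O(p^{-2})$, which to first order is the rate with no distortion at all. This is the new ingredient. The lower weight on lightly covered fibres is also exploited, by a different argument and for the minimum modulus problem, in~\cite[Section~3]{DLLY}.

Section~\ref{sec:distortion} turns this into a criterion involving only the primes $3$ and $5$. Section~\ref{sec:proof} verifies the criterion when $9\nmid Q$ and when $5\nmid Q$. Three further ideas are borrowed. Discounting the classes whose moduli involve only the current prime, which is the case $c=1$ below, comes from~\cite[Section~3]{BBMST21}. So does the use of a nonuniform measure on the first few primes. The initial measure for $5\nmid Q$ is that of~\cite[Section~2.5]{DLLY}. Appendix~\ref{app:table} lists the values of the recursion.

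\section{Distortion and second moments}\label{sec:distortion}

In this section we fix a finite family of residue classes with distinct odd moduli greater than $1$, whose least common multiple is $Q$. We prove a sufficient condition for it to leave an integer uncovered.

\subsection{A quadratic inequality}

\begin{lemma}\label{lem:quadratic}
Let $0\le\beta\le1$, $0<r\le2/3$, and $A,I,W\ge0$. If $I^2\le\min\{r,1-\beta\}\,W$, then
\[
(1+\beta)\bigl((1-\beta)A^2+2AI+W\bigr)\le\bigl(1+r-\tfrac34r^2\bigr)A^2+2W+3I^2.
\]
\end{lemma}

\begin{proof}
If $\beta=1$, then $I=0$ and the claim is clear. Otherwise put $\sigma=\min\{r,1-\beta\}$ and write $I=\sigma V$, so that $W\ge\sigma V^2$. The function $1+r-\frac34r^2$ increases on $[0,2/3]$, so we may replace $r$ by $\sigma$. Since $1+\beta\le2$, we may also replace $W$ by $\sigma V^2$. The right side minus the left side is then
\[
\Bigl(\bigl(\beta+\tfrac\sigma2\bigr)A-2\sigma V\Bigr)^2+\sigma(1-\beta-\sigma)(A-V)^2\ge0.\qedhere
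\]
\end{proof}

Higher powers of a prime $p\ge3$ are handled by two elementary estimates. First, $2N_eN_f\le N_e^2+N_f^2$ gives, for every finitely supported real sequence $(N_e)$,
\begin{equation}\label{eq:rows}
\sum_{e,f\ge1}\frac{N_eN_f}{p^{\max\{e,f\}}}\le\sum_{e\ge1}\Bigl(e+\frac1{p-1}\Bigr)\frac{N_e^2}{p^e}.
\end{equation}
Second,
\begin{equation}\label{eq:series}
\sum_{e\ge1}\Bigl(e+\frac1{p-1}\Bigr)^{-1}\frac1{p^e}\le\frac2{2p+1}.
\end{equation}
Indeed, after multiplication by $p^2$, the first two terms add up to
\[
p-1+\frac{p-1}{2p-1}=\frac{2p^2}{2p+1}-\frac{2p}{4p^2-1},
\]
and the others add up to at most $1/(3(p-1))\le1/(2p)<2p/(4p^2-1)$.

\subsection{The distortion step}

A \emph{load} modulo $n$ is a function on $\Z/n\Z$ of the form
\[
N(x)=\sum_{d\mid n}\mathbf1_{\{x\equiv a_d\bmod d\}},
\]
with one arbitrary residue $a_d$ for each divisor $d$. The term $d=1$ shows that $N\ge1$. For $0\le\Delta\le M$, a measure $\mu$ on $\Z/n\Z$ has \emph{type} $(M,\Delta)$ if
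\[
\int(N-c)^2\,d\mu\le M-c\Delta\qquad\text{for every load $N$ and both $c\in\{0,1\}$.}
\]
We call $\mu$ \emph{admissible} if it vanishes on every class of the family whose modulus divides $n$.

\begin{proposition}\label{prop:step}
Let $p\ge7$, $p\nmid n$, $E\ge1$, and $c\in\{0,1\}$. Put
\begin{equation}\label{eq:constants}
t=p-1-c,\qquad r=\frac{2(p-1)}{(2p+1)t},\qquad b=\frac{2(p+1)}{(p-1)t}+\frac3{t^2},
\end{equation}
and let $a\ge1+r-\frac34r^2$. If $\mu$ is an admissible measure of type $(M,\Delta)$ modulo $n$, then there is an admissible measure $\mu'$ of type $((a+b)M,\,a\Delta)$ modulo $np^E$ with
\[
|\mu'|\ge|\mu|-\frac{M-c\Delta}{t^2}.
\]
\end{proposition}

\begin{proof}
Write residues modulo $np^E$ as pairs $(x,y)\in\Z/n\Z\times\Z/p^E\Z$. Let $\alpha(x)$ be the proportion of $y$ for which $(x,y)$ lies in a class of the family with modulus $dp^e$, where $d\mid n$ and $1\le e\le E$. Put
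\[
\beta(x)=\max\Bigl\{0,\frac{(p-1)\alpha(x)-c}t\Bigr\}\in[0,1],\qquad\eta=\frac{p-1}t.
\]
Let $\nu_x$ spread the mass $1-\beta(x)$ evenly over the remaining values of $y$. Since $1-\beta\le\eta(1-\alpha)$, this is possible, and $\nu_x$ gives each class modulo $p^e$ mass at most $\eta p^{-e}$. Define
\[
\mu'(x,y)=\bigl(1+\beta(x)\bigr)\,\nu_x(y)\,\mu(x).
\]
This measure is admissible, and $|\mu'|=|\mu|-\int\beta^2\,d\mu$.

The moduli are distinct, so the union bound gives $\alpha\le\sum_{e=1}^Ep^{-e}N'_e$ for some loads $N'_e$ modulo $n$. The weights $(p-1)p^{-e}$ have sum at most $1$, and hence
\[
t\beta\le\sum_{e=1}^E(p-1)p^{-e}(N'_e-c).
\]
By the Cauchy--Schwarz inequality, $t^2\int\beta^2\,d\mu\le M-c\Delta$. This is the stated bound for $|\mu'|$.

Now let $N$ be a load modulo $np^E$. For $0\le e\le E$, reducing its classes with moduli $dp^e$ modulo $d$ gives a load $N_e$ modulo $n$. Thus $N(x,y)=N_0(x)+Z_x(y)$, where $Z_x$ is the sum, over $1\le e\le E$, of $N_e(x)$ indicators of classes modulo $p^e$. For fixed $x$, the bound on $\nu_x$ and~\eqref{eq:rows} give
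\[
I:=\int Z_x\,d\nu_x\le\eta\sum_{e=1}^E\frac{N_e}{p^e},\qquad
\int Z_x^2\,d\nu_x\le W:=\eta\sum_{e=1}^E\Bigl(e+\frac1{p-1}\Bigr)\frac{N_e^2}{p^e}.
\]
The Cauchy--Schwarz inequality for $\nu_x$ gives $I^2\le(1-\beta)W$. The same inequality for the sum over $e$, together with~\eqref{eq:series}, gives $I^2\le rW$. For $c'\in\{0,1\}$, Lemma~\ref{lem:quadratic} with $A=N_0(x)-c'$ therefore yields
\[
(1+\beta)\int(N-c')^2\,d\nu_x\le a(N_0-c')^2+2W+3I^2.
\]
Since $\int N_eN_f\,d\mu\le M$ for all $e$ and $f$, we have
\[
\int W\,d\mu\le\frac{\eta(p+1)}{(p-1)^2}M,\qquad\int I^2\,d\mu\le\frac{\eta^2}{(p-1)^2}M.
\]
Integrating over $x$ gives $\int(N-c')^2\,d\mu'\le a(M-c'\Delta)+bM$, as required.
\end{proof}

\subsection{The finite recursion and the prime tail}

We apply Proposition~\ref{prop:step} to the primes $p\ge7$ in increasing order, with
\[
c=\begin{cases}0,&p\le13,\\1,&p\ge17,\end{cases}
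\qquad\qquad
a=\begin{cases}1+r-\frac34r^2,&p\le283,\\p/(p-1),&p\ge293.\end{cases}
\]
The last choice is allowed because $r\le1/(p-1)$. Write $(M_p,\Delta_p)$ for the type before the step at $p$, and $L_p$ for the bound on the mass lost in that step. We start from $M_7=5.801$ and $\Delta_7=2.98$. If $p'$ is the prime after $p$, then
\begin{equation}\label{eq:recursion}
L_p=\frac{M_p-c\Delta_p}{t^2},\qquad M_{p'}=(a+b)M_p,\qquad\Delta_{p'}=a\Delta_p.
\end{equation}

\begin{lemma}\label{lem:sum}
We have $\sum_{p\ge7}L_p<0.999$.
\end{lemma}

\begin{proof}
Table~\ref{tab:recursion} in Appendix~\ref{app:table} shows that
\[
\sum_{7\le p\le283}L_p<0.884,\qquad M_{293}<135.9,\qquad\Delta_{293}>7.42.
\]
Let $p\ge293$, and put $x=1/(p-1)$ and $u=1/(p-2)$. Then
\[
a+b=1+3x+6xu+3u^2\le1+3x+3x^2+6u^2\le(1+x)^3(1+6u^2).
\]
The sum of $t^{-2}$ over odd $t\ge291$ is less than $1/580$. Hence the product of all the factors $1+6u^2$ is less than $e^{6/580}<1.0104$. Put
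\[
\rho_p=\prod_{293\le q<p}\frac q{q-1},\qquad\text{so that}\qquad\rho_{p'}-\rho_p=\frac{\rho_p}{p-1}.
\]
We obtain $M_p\le137.32\,\rho_p^3$ and $\Delta_p\ge7.42\,\rho_p$. Since $p(p-1)/(p-2)^2<1.0104$,
\[
L_p\le\frac{137.32\,\rho_p^3-7.42\,\rho_p}{(p-2)^2}
\le\frac{1.0104}p\int_{\rho_p}^{\rho_{p'}}(137.32\,v^2-7.42)\,dv.
\]

Let $\lambda=5.741$. Direct multiplication gives $\prod_{q\le283}q/(q-1)=10.2257\ldots>\lambda e^\gamma$. For $v\le\rho_{p'}$, it follows from~\eqref{eq:mertens} that $\lambda v<\log p+0.0881$, and so $p>285\,e^{\lambda(v-1)}$. Therefore
\[
\begin{aligned}
\sum_{p\ge293}L_p&\le\frac{1.0104}{285}\int_1^\infty(137.32\,v^2-7.42)e^{-\lambda(v-1)}\,dv\\
&=\frac{1.0104}{285}\Bigl(\frac{129.9}\lambda+\frac{274.64}{\lambda^2}+\frac{274.64}{\lambda^3}\Bigr)<0.115.
\end{aligned}
\]
Adding the two ranges proves the lemma.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $n=3^i5^j$, where $i\ge v_3(Q)$ and $j\ge v_5(Q)$. Suppose that some admissible probability measure $\mu$ modulo $n$ satisfies
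\begin{equation}\label{eq:criterion}
\int N^2\,d\mu\le5.801\qquad\text{and}\qquad\int(N-1)^2\,d\mu\le2.821
\end{equation}
for every load $N$. Then the family is not a covering system.
\end{corollary}

\begin{proof}
The measure $\mu$ has type $(M_7,\Delta_7)$. Apply Proposition~\ref{prop:step} to each prime $7\le p\le Q$, with $E=\max\{1,v_p(Q)\}$. This produces an admissible measure modulo a multiple of $Q$, and its mass is positive by Lemma~\ref{lem:sum}. Every point of its support is uncovered.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Consider an odd distinct covering system. We show that each of the assumptions $9\nmid Q$ and $5\nmid Q$ yields a measure satisfying~\eqref{eq:criterion}, which Corollary~\ref{cor:criterion} forbids.

\subsection{Reduction modulo fifteen}

Assume that $9\nmid Q$, and let $n=3\cdot5^h$ with $h=\max\{1,v_5(Q)\}$. Delete from $\Z/n\Z$ one class modulo $3$ and one class modulo $5$, choosing those of the system if they are present. Eight classes modulo $15$ remain. They form two rows, indexed by residues modulo $3$, and four columns, indexed by residues modulo $5$. Delete one of the eight, choosing the class of the system if it is among them.

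We call the seven remaining classes \emph{cells}. They lie in a short row and a long row, indicated by subscripts $s$ and $\ell$. Give each cell $C$ a weight $u_C$ as follows.
\[
\begin{array}{l|cccc}
\text{short row}&12&12&12&\text{deleted}\\
\text{long row}&10&10&10&13
\end{array}
\]

A \emph{pattern} is a function on the cells obtained by adding the indicator of a class modulo $5$ to the indicator of a class modulo $15$. Either class may miss all the cells. Given one class modulo $5^{j+1}$ and one modulo $3\cdot5^{j+1}$, the number of them that meet $C$ is a pattern, and each one that meets $C$ occupies a proportion $5^{-j}$ of it.

\begin{lemma}\label{lem:pattern}
Let $\phi_s$ and $\phi_\ell$ be functions on $\{0,1,2\}$, each satisfying $0=\phi(0)\le2\phi(1)\le\phi(2)$. Let $\phi_C$ be the one belonging to the row of $C$. For every pattern $\theta$, the sum $\sum_Cu_C\phi_C(\theta(C))$ is at most
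\[
[\phi_s,\phi_\ell]:=\max\left\{
\begin{array}{ll}
12\phi_s(2)+10\phi_\ell(1),&12\phi_s(1)+10\phi_\ell(2),\\
13\phi_\ell(2),&12\phi_s(1)+23\phi_\ell(1)
\end{array}\right\}.
\]
\end{lemma}

\begin{proof}
By monotonicity, we may assume that $\theta$ comes from a column and a cell. If the cell lies in the column, the sum is one of the first three expressions. Otherwise it is either at most the fourth, or equal to $24\phi_s(1)+10\phi_\ell(1)$, which is at most the first.
\end{proof}

Let $\xi_C$ be the proportion of $C$ covered by the classes of the system whose moduli divide $n$. Only the moduli $5^{j+1}$ and $3\cdot5^{j+1}$ with $j\ge1$ contribute. Put $\omega_j=4\cdot5^{-j}$, so that $\sum_{j\ge1}\omega_j=1$. There are then patterns $\theta'_j$ with
\begin{equation}\label{eq:holes}
\xi_C\le\sum_{j\ge1}\omega_j\frac{\theta'_j(C)}4\le\frac12.
\end{equation}
Put
\[
\delta_C=\frac3{3-2\xi_C},\qquad w_C=(1-\xi_C)\delta_C.
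\]
Let $\mu_0$ give mass $u_C\delta_C/|C|$ to each uncovered point of each cell $C$, and no mass to any other point. Then $\mu_0$ is admissible and $\mu_0(C)=u_Cw_C$. Since $2w_C+\delta_C=3$, the point $(w_C,\delta_C)$ lies on the segment from $(1,1)$ to $(\frac34,\frac32)$. Let $m_s$ and $m_\ell$ be the masses of the two rows.

\begin{lemma}\label{lem:mass}
For all $\lambda_s,\lambda_\ell\ge0$,
\[
\lambda_sm_s+\lambda_\ell m_\ell\ge\min\{33\lambda_s+42\lambda_\ell,\ \ 34.8\lambda_s+40.5\lambda_\ell,\ \ 36\lambda_s+39.75\lambda_\ell\}.
\]
\end{lemma}

\begin{proof}
We have $1-w_C=g(\xi_C)$, where $g(\xi)=\xi/(3-2\xi)$ is increasing and convex on $[0,\frac12]$. Put $\phi(\theta)=g(\theta/4)$, which takes the values $0,\frac1{10},\frac14$ at $0,1,2$. By~\eqref{eq:holes} and Jensen's inequality, $1-w_C\le\sum_j\omega_j\phi(\theta'_j(C))$. Lemma~\ref{lem:pattern} now gives
\[
\lambda_s(36-m_s)+\lambda_\ell(43-m_\ell)\le[\lambda_s\phi,\lambda_\ell\phi]
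=\max\{3\lambda_s+\lambda_\ell,\ 1.2\lambda_s+2.5\lambda_\ell,\ 3.25\lambda_\ell\},
\]
which is the claim.
\end{proof}

\subsection{Divisibility by nine}

\begin{proposition}\label{prop:nine}
The measure $\mu_0/|\mu_0|$ satisfies~\eqref{eq:criterion}.
\end{proposition}

\begin{proof}
Let $N$ be a load and let $c\in\{0,1\}$. We may assume that the class modulo $3$ in $N$ is that of one of the two rows, since this can only increase $N$ on the cells. Write
\[
N-c=k+z+Z.
\]
Here $k$ is the contribution of the moduli $1$ and $3$, minus $c$. Its values $(k_s,k_\ell)$ on the rows are $(2,1)$ or $(1,2)$ if $c=0$, and $(1,0)$ or $(0,1)$ if $c=1$. The term $z$ is the pattern given by the moduli $5$ and $15$. The term $Z$ comes from the moduli $5^{j+1}$ and $3\cdot5^{j+1}$ with $j\ge1$. Let $\theta_j$ be their patterns, with $\theta_j=0$ for $j\ge h$.

On a cell $C$, which we omit from the notation, \eqref{eq:rows} gives
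\[
\begin{aligned}
\frac1u\int_C(N-c)^2\,d\mu_0
&\le w(k+z)^2+\delta\sum_{j\ge1}5^{-j}\Bigl(2(k+z)\theta_j+\bigl(j+\tfrac14\bigr)\theta_j^2\Bigr)\\
&=wk^2+\frac1{16}\sum_{j\ge1}\omega_jX_k(z,\theta_j)+\delta\sum_{j\ge1}\frac{j-1}{5^j}\theta_j^2,
\end{aligned}
\]
where
\[
X_k(z,\theta)=16w(2kz+z^2)+\delta\bigl(8(k+z)\theta+5\theta^2\bigr).
\]
This is linear in $(w,\delta)$, so it is at most the larger of its values at $(1,1)$ and $(\frac34,\frac32)$. The following table records that larger value and defines functions $P_k,R_k$, with $P_k(0)=R_k(0)=0$.
\[
\begin{array}{c|cccccc|cccc}
&\multicolumn{6}{c|}{\text{bound for $X_k$ at $(z,\theta)$}}&&&&\\
k&(0,1)&(0,2)&(1,1)&(1,2)&(2,1)&(2,2)&P_k(1)&P_k(2)&R_k(1)&R_k(2)\\\hline
0&7.5&30&31.5&66&85&126&16&76&16&50\\
1&19.5&54&69&114&157&198&48&136&21&66\\
2&31.5&78&109&162&229&276&80&192&37&84
\end{array}
\]
Also $X_k(z,0)\le16(2kz+z^2)\le P_k(z)$. Thus $X_k(z,\theta)\le P_k(z)+R_k(\theta)$ in every case.

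We now sum over the cells by Lemma~\ref{lem:pattern}. For the last term we use $\delta\le\frac32$, $\sum_j(j-1)5^{-j}=\frac1{16}$, and $\sum_Cu_C\theta_j(C)^2\le58$. This gives
\[
\int(N-c)^2\,d\mu_0\le k_s^2m_s+k_\ell^2m_\ell+\frac\Gamma{16},
\qquad\Gamma=[P_{k_s},P_{k_\ell}]+[R_{k_s},R_{k_\ell}]+87.
\]
Let $F$ be the required bound in~\eqref{eq:criterion}. Since $|\mu_0|=m_s+m_\ell$, it remains to check that
\[
\Gamma\le\Lambda:=16\bigl((F-k_s^2)m_s+(F-k_\ell^2)m_\ell\bigr).
\]
Lemma~\ref{lem:mass} gives the last column of the following table.
\[
\begin{array}{cc|ccc|c}
(k_s,k_\ell)&F&[P_{k_s},P_{k_\ell}]&[R_{k_s},R_{k_\ell}]&\Gamma&\text{lower bound for }\Lambda\\\hline
(2,1)&5.801&2784&1218&4089&4090.8\\
(1,2)&5.801&2496&1162&3745&3745.2\\
(1,0)&2.821&1792&952&2831&2841.9\\
(0,1)&2.821&1768&858&2713&2713.2
\end{array}
\]
In all four cases $\Gamma\le\Lambda$.
\end{proof}

Proposition~\ref{prop:nine} and Corollary~\ref{cor:criterion} contradict the assumption that the system covers $\Z$. Hence $9\mid Q$.

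\subsection{Divisibility by five}

Assume that $5\nmid Q$, and let $n=3^{v_3(Q)}$. The classes of the system whose moduli divide $n$ have total density less than $\sum_{e\ge1}3^{-e}=\frac12$. The uniform probability measure $\mu$ on the complement of their union is admissible, and it gives each class modulo $3^e$ mass at most $2\cdot3^{-e}$. For every load $N$,
\[
\int(N-1)\,d\mu\le\sum_{e\ge1}\frac2{3^e}=1,\qquad
\int(N-1)^2\,d\mu\le\sum_{e\ge1}\frac{2(2e-1)}{3^e}=2.
\]
It follows that $\int N^2\,d\mu\le5$, so~\eqref{eq:criterion} holds. This contradicts Corollary~\ref{cor:criterion}. Hence $5\mid Q$, and Theorem~\ref{thm:main} is proved.\qed

\appendix
\section{Computational details}\label{app:table}

Table~\ref{tab:recursion} lists the rational numbers defined by~\eqref{eq:constants} and~\eqref{eq:recursion}. The values of $M_p$ and $\Delta_p$ are displayed to within $0.001$, and $10^5L_p$ is rounded up to an integer. Carrying seven significant digits is enough to reproduce the table. For example, at $p=7$ we have $t=6$, $r=2/15$, $a=28/25$, and $b=19/36$. Hence $L_7=5.801/36$, $M_{11}=9.55875\ldots$, and $\Delta_{11}=3.3376$.

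The three columns of upper bounds for $10^5L_p$ add up to $74959$, $9705$, and $3711$. Their total is $88375$.

\begin{table}[htbp]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\caption{The recursion~\eqref{eq:recursion}}\label{tab:recursion}
\begin{tabular}{rrrr@{\qquad}rrrr@{\qquad}rrrr}
\toprule
$p$&$M_p$&$\Delta_p$&$10^5L_p$&$p$&$M_p$&$\Delta_p$&$10^5L_p$&$p$&$M_p$&$\Delta_p$&$10^5L_p$\\\midrule
7&5.801&2.980&16114&89&67.868&5.920&819&193&108.068&6.889&278\\
11&9.559&3.338&9559&97&70.251&5.986&713&197&109.779&6.924&271\\
13&12.917&3.609&8970&101&72.506&6.048&679&199&111.482&6.959&270\\
17&16.601&3.861&5663&103&74.739&6.107&673&211&113.193&6.994&244\\
19&20.278&4.086&5603&107&76.994&6.167&643&223&114.830&7.027&221\\
23&24.195&4.299&4512&109&79.227&6.224&638&227&116.400&7.059&216\\
29&27.916&4.484&3215&113&81.481&6.281&611&229&117.963&7.090&216\\
31&31.202&4.638&3159&127&83.715&6.337&496&233&119.533&7.121&211\\
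37&34.608&4.786&2435&131&85.749&6.386&477&239&121.096&7.151&203\\
41&37.710&4.915&2157&137&87.768&6.435&447&241&122.639&7.181&203\\
43&40.730&5.034&2124&139&89.741&6.482&444&251&124.189&7.211&189\\
47&43.826&5.150&1910&149&91.729&6.528&395&257&125.695&7.240&183\\
53&46.852&5.259&1600&151&93.622&6.572&393&263&127.183&7.268&177\\
59&49.694&5.358&1365&157&95.527&6.616&371&269&128.653&7.296&171\\
61&52.383&5.449&1349&163&97.394&6.658&351&271&130.107&7.323&170\\
67&55.118&5.538&1174&167&99.227&6.699&340&277&131.567&7.350&165\\
71&57.724&5.620&1095&173&101.049&6.739&323&281&133.011&7.376&162\\
73&60.292&5.699&1083&179&102.838&6.777&307&283&134.449&7.402&161\\
79&62.897&5.777&964&181&104.597&6.815&306&293&135.892&7.429&\\
83&65.398&5.850&908&191&106.365&6.853&279&&&&\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
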